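# Universal limit sets of escaping Fatou components of transcendental Hénon maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beltrami, Benini and Saracco constructed transcendental Hénon maps of Jacobian $\delta>2$ with a 4-cycle of escaping Fatou components, each having two disjoint half-planes as limit sets. We show that for every Jacobian $\delta\ne0$ and every period $p\ge2$, a single escaping component can have all hyperbolic plane domains as limit sets, up to biholomorphism. An invariant component can have all bounded domains as limit sets, up to similarity, together with constant limit functions. Exactly $q\ge2$ limit functions with disjoint images occur in period $p$ if and only if $q\le p$. We also prove that rank one limit functions always omit $0$ and $\infty$. This determines all conformal types of rank one limit sets at infinity.

## 1. Introduction

A *transcendental Hénon map* is an automorphism
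$$F(z,w)=(f(z)-\delta w,\ z)$$
of $\mathbb C^2$, where $f$ is transcendental entire and $\delta\in\mathbb C^*$. Its Jacobian is $\delta$. We write $F^n=(z_n,z_{n-1})$, so that
$$z_{n+1}+\delta z_{n-1}=f(z_n).\tag{1}$$

As in [ABFP], the Fatou set is the set where the iterates are locally normal as maps into $\mathbb P^2$. A *limit function* on a Fatou component $\Omega$ is a locally uniform limit $h=\lim F^{n_k}$ with $n_k\to\infty$. Its image $h(\Omega)$ is a *limit set*.

The component is *escaping* if all its limit sets lie in the line at infinity $\ell_\infty$. Equivalently, $\|F^n\|\to\infty$ locally uniformly on $\Omega$. We identify $\ell_\infty$ with $\hat{\mathbb C}$ through $z/w$. A limit function on an escaping component is then either constant or of rank one, and in the second case its image is a domain in $\hat{\mathbb C}$. Such a domain is *hyperbolic* if it omits at least three points. We write $\mathbb H$ for the right half-plane and use maximum norms throughout.

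### Previous results

* Arosio, Benini, Fornæss and Peters [ABFP] constructed an invariant escaping component, biholomorphic to $\mathbb H\times\mathbb C$, with a constant limit function.
* Benini, Saracco and Zedda [BSZ, Theorem 1.2] treated real $\delta<-1$ and $f$ bounded on a right half-plane. They found an invariant escaping component with exactly two limit functions. Both have rank one, and both images contain $\mathbb C^*$.
* Beltrami, Benini and Saracco [BBS] showed that $(e^{-z^2}-\delta w,z)$, $\delta>2$, has a 4-cycle of escaping components biholomorphic to $\mathbb H\times\mathbb H$, on which it is linearizable. Each component has exactly two limit functions, with images $\mathbb H$ and $-\mathbb H$.
* Beltrami [Be] extended this to $(e^{-z^m}+de^{2\pi i/m}w,z)$ with $d>2$. There are cycles of period $2m$ with two disjoint hyperbolic limit sets and, for odd $m$, a cycle of period $m$ with one. Again there are exactly two limit functions.

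All these rank one examples have $|\delta|>1$ and exactly two limit functions, and none exhibits two different limit sets on an invariant component.

For comparison, recurrent components are rigid. Boc Thaler [BT] proved that, for compositions of Hénon maps, a rank one limit set of an invariant recurrent component is a disc or an annulus whenever the map has infinite order on it. For non-recurrent components, the possible non-uniqueness of the limit set is a main obstacle to classification [JL, LP, BTFP].

### New results

Put
$$\mathcal R=\mathbb C\setminus\{iy:\ y\le0\ \text{ or }\ y\ge2\pi\}.$$
This is a domain, and $\exp\mathcal R=\mathbb C\setminus\{0,1\}$.

**Theorem 1.** *Let $\delta\in\mathbb C^*$ and $p\ge1$. If $p\ge2$, let $\mathcal R_p=\mathcal R$. If $p=1$, let $\mathcal R_1$ be any domain compactly contained in $\mathbb H$. There is a transcendental Hénon map $F$ of Jacobian $\delta$ with an escaping Fatou component $\Omega$ of exact period $p$ such that:*

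1. *$\Omega$ is biholomorphic to $\mathbb H\times\mathbb C$, by a map conjugating $F^p$ to $(x,t)\mapsto(\lambda x,\delta^pt)$ for some $\lambda>1$;*
2. *for every domain $G\subset\mathcal R_p$ there is a limit function $h$ with $h(\Omega)=\exp G$;*
3. *every constant in $\exp\mathcal R_p$ is a limit function on $\Omega$.*

**Corollary 2.** *For every Jacobian $\delta\in\mathbb C^*$ the following occur.*

*(a) An invariant escaping component whose limit sets include a similar copy of every bounded plane domain. It has infinitely many pairwise disjoint hyperbolic limit sets, and limit functions of both rank zero and rank one.*

*(b) For each $p\ge2$, an escaping component of period $p$ such that every hyperbolic domain in $\hat{\mathbb C}$ is biholomorphic to one of its limit sets.*

For finitely many limit functions we obtain a sharp statement. The configuration of [BBS] is the case $(p,q)=(4,2)$.

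**Theorem 3.** *Let $\delta\in\mathbb C^*$, $p\ge1$ and $q\ge2$. The following are equivalent:*

* *some transcendental Hénon map of Jacobian $\delta$ has an escaping component of exact period $p$ with exactly $q$ limit functions, whose images are pairwise disjoint;*
* *$q\le p$.*

*When $q\le p$, one can arrange that property 1 of Theorem 1 holds and that the limit sets are Jordan domains with pairwise disjoint closures.*

The last theorem applies to all escaping components, periodic or not.

**Theorem 4.** *A nonconstant limit function on an escaping Fatou component of a transcendental Hénon map omits $0$ and $\infty$. If $\delta=1$, it also omits $1$.*

Thus $\mathbb C\setminus\{0,1\}$, which is a limit set in Theorem 1 for $p\ge2$, is the largest rank one limit set that can occur for every Jacobian. Theorem 4 also shows that the exceptional set $\{h=0,\infty\}$, which needs separate treatment in [BSZ, BBS, Be], is always empty.

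**Corollary 5.** *Up to biholomorphism, the rank one limit sets of escaping Fatou components of transcendental Hénon maps are exactly the hyperbolic plane domains and $\mathbb C^*$. Among maps of Jacobian $1$, they are exactly the hyperbolic plane domains.*

Our maps are obtained by approximation and are not explicit. Their components are biholomorphic to $\mathbb H\times\mathbb C$, whereas those of [BBS] are biholomorphic to $\mathbb H\times\mathbb H$. Corollary 5 classifies conformal types; we do not determine every subset of $\ell_\infty$ that is a limit set.

### Method

The earlier rank one examples are perturbations of linear maps. We instead prescribe a family of orbits $z_n=\varphi_n(\zeta)$, parametrized by a strip, and read off $f$ from (1). Making $f$ very large along curves on both sides of these orbits lets us identify the whole Fatou component.

The use of Arakelyan's theorem to build Fatou components follows Eremenko and Lyubich [EL]. Linearizing by normalized iterates, and playing exponential growth of orbits against the size of $f$, are ideas from [ABFP, BSZ, BBS]. Section 4 is in the spirit of Birkhoff's universal entire function.

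## 2. A realization theorem

Let $S=\{|\operatorname{Im}\zeta|<\frac12\}$ and $S^+=\{|\operatorname{Im}\zeta|<1\}$.

A *model of period $p$ and rate $\kappa>0$* consists of holomorphic functions $u_0,\dots,u_{p-1}$ on $S^+$ such that, with $\psi_j=e^{u_j}$:

* **(M1)** the $\psi_j$ are injective and have pairwise disjoint images;
* **(M2)** the derivatives $u_j'$ are bounded;
* **(M3)** $|\psi_j'(\zeta)|\ge e^{\kappa\operatorname{Re}\zeta}$ whenever $\operatorname{Re}\zeta$ is large enough.

Given a positive integer $\sigma$, define
$$\varphi_{mp+j}(\zeta)=\psi_j(\zeta+m\sigma)\qquad(m\in\mathbb Z,\ 0\le j<p).$$
Then $\varphi_{n+p}(\zeta)=\varphi_n(\zeta+\sigma)$ for all $n$.

**Proposition 6.** *Let a model be given, and suppose that $e^{2\kappa\sigma}>|\delta|^p>0$. Then there are a transcendental Hénon map $F$ of Jacobian $\delta$, an escaping Fatou component $\Omega$ of exact period $p$, and a biholomorphism $\Phi=(\xi,\tau):\Omega\to S\times\mathbb C$ with*
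$$\Phi\circ F^p=(\xi+\sigma,\ \delta^p\tau).$$
*The limit functions on $\Omega$ are exactly the functions $\gamma\circ\xi$, where $\gamma:S\to\hat{\mathbb C}$ is a locally uniform limit of a subsequence of $(\varphi_n/\varphi_{n-1})_{n\ge1}$.*

In particular, the limit sets are the sets $\gamma(S)$. The coordinate $x=e^{\pi\xi}$ gives property 1 of Theorem 1 with $\lambda=e^{\pi\sigma}$.

*Proof.* By (M2) and (M3), there are $C>0$ and $x_0\ge4$ such that
$$C^{-1}e^{\kappa\operatorname{Re}\zeta}\le|\psi_j(\zeta)|,\ |\psi_j'(\zeta)|\le e^{C\operatorname{Re}\zeta}\qquad(\zeta\in S^+,\ \operatorname{Re}\zeta\ge x_0).\tag{2}$$

**Step 1: construction of $f$.** Put
$$A=\{\operatorname{Re}\zeta\ge x_0,\ |\operatorname{Im}\zeta|\le\tfrac12\},\qquad \Gamma=\{x\pm i(\tfrac12+\tfrac1x):x\ge x_0\},\qquad E=\bigcup_j\psi_j(A\cup\Gamma).$$
By (M1) and (2), the sets $\psi_j(A)$ and $\psi_j(\Gamma)$ are closed and pairwise disjoint.

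Any $z\in\mathbb C\setminus E$ can be joined to $\infty$ outside $E$ as follows. Move radially outwards from $z$. If this ray meets $E$, stop just before the first meeting point, at a point $\psi_j(\zeta)$ with $\zeta\in S^+\setminus(A\cup\Gamma)$. Continue along the $\psi_j$-image of a path in $S^+\setminus(A\cup\Gamma)$ on which the real part is nondecreasing and tends to $+\infty$.

By (2), the minimum modulus on the resulting path tends to $\infty$ as $z\to\infty$. Hence $\hat{\mathbb C}\setminus E$ is connected and locally connected at $\infty$. By Arakelyan's theorem [Ga, Chapter IV], every function continuous on $E$ and holomorphic in its interior is a uniform limit on $E$ of entire functions.

Define $f_0$ on $E$ by
$$f_0(\psi_j(\zeta))=\begin{cases}\varphi_{j+1}(\zeta)+\delta\varphi_{j-1}(\zeta),&\zeta\in A,\\ 1+e^{(\operatorname{Re}\zeta)^2},&\zeta\in\Gamma.\end{cases}$$
Fix $N>0$ with $e^{(C-N)\sigma}<|\delta|^p$. Choose an entire function $f_1$ with $|f_1(\psi_j(\zeta))+N\zeta|\le1$ for all $j$ and all $\zeta\in A\cup\Gamma$. Then choose an entire function $f_2$ with $|f_2-f_0e^{-f_1}|\le1/e$ on $E$. The function $f=f_2e^{f_1}$ satisfies
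$$|(f-f_0)(\psi_j(\zeta))|\le e^{-N\operatorname{Re}\zeta}\qquad(\zeta\in A\cup\Gamma).$$
In particular,
$$|f(\psi_j(\zeta))|\ge e^{(\operatorname{Re}\zeta)^2}\qquad(\zeta\in\Gamma),\tag{3}$$
so $f$ is transcendental by (2). Let $F(z,w)=(f(z)-\delta w,z)$, and set
$$\beta_n=\frac{\delta^{n+1}}{\varphi_n'\varphi_{n+1}'},\qquad \varepsilon_n=\delta^{-n-1}\varphi_n'\cdot\big(f\circ\varphi_n-\varphi_{n+1}-\delta\varphi_{n-1}\big).$$
For $n=mp+j$, uniformly on compact subsets of $S$, we have
$$\beta_n=O\big((|\delta|^pe^{-2\kappa\sigma})^m\big),\qquad \varepsilon_n=O\big((|\delta|^{-p}e^{(C-N)\sigma})^m\big).$$
Hence both are $O(\theta^n)$ for some fixed $\theta\in(0,1)$.

**Step 2: coordinates.** The map
$$\Lambda_n(\zeta,t)=\Big(\varphi_n(\zeta),\ \varphi_{n-1}(\zeta)+\frac{\delta^nt}{\varphi_n'(\zeta)}\Big)$$
is a biholomorphism from $S\times\mathbb C$ onto $\varphi_n(S)\times\mathbb C$, with Jacobian $\delta^n$. The equation $F(\Lambda_n(\zeta,t))=\Lambda_{n+1}(\zeta',t')$ is equivalent to
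$$\frac{\varphi_{n+1}(\zeta')-\varphi_{n+1}(\zeta)}{\varphi_{n+1}'(\zeta)}=-\beta_n(\zeta)\,(t-\varepsilon_n(\zeta)),\qquad \frac{\varphi_n(\zeta)-\varphi_n(\zeta')}{\varphi_n'(\zeta')}=\beta_n(\zeta')\,t'.\tag{4}$$

Let $K\subset S$ be compact. Normalized univalent functions on $S$ form a compact family. Therefore both
$$\frac{\varphi_n(\zeta')-\varphi_n(\zeta)}{(\zeta'-\zeta)\varphi_n'(\zeta)}\qquad\text{and}\qquad\frac{\varphi_n'(\zeta')}{\varphi_n'(\zeta)}$$
have the form $e^{O(|\zeta'-\zeta|)}$, uniformly in $n$ and in $\zeta,\zeta'\in K$. So whenever (4) holds with $\zeta,\zeta'\in K$ and any $t\in\mathbb C$,
$$|\zeta'-\zeta|=O\big(\theta^n(|t|+1)\big),\qquad t'=\big(t+O(\theta^n)\big)\,e^{O(|\zeta'-\zeta|)},\tag{5}$$
with constants depending only on $K$.

If $(\zeta,t)$ lies in a given compact set and $n$ is large, Koebe's one-quarter theorem shows that the first equation in (4) has a solution $\zeta'$ close to $\zeta$. Hence, on each compact subset of $S\times\mathbb C$, the map $T_n=\Lambda_{n+1}^{-1}\circ F\circ\Lambda_n$ is defined for large $n$, and
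$$\|T_n-\mathrm{id}\|=O(\theta^n).\tag{6}$$

**Step 3: the basin.** Define $\Phi_n=\Lambda_n^{-1}\circ F^n=(\zeta_n,t_n)$ on the open set $\{z_n\in\varphi_n(S)\}$. It is injective and has Jacobian $1$, and $\Phi_{n+1}=T_n\circ\Phi_n$ wherever the right side is defined.

Let $\mathcal B$ be the set of points $P$ for which $\Phi_n(P)$ is defined for all large $n$ and converges in $S\times\mathbb C$. Call the limit $\Phi(P)=(\xi(P),\tau(P))$.

Let $y\in S\times\mathbb C$, and let $Y\Subset S\times\mathbb C$ be an open ball centred at $y$. By (6), for large $m$ the compositions $T_n\circ\dots\circ T_m$ are defined on $Y$ and converge uniformly as $n\to\infty$. Their limits $H_m$ tend uniformly to the identity as $m\to\infty$. Thus the open set $F^{-m}(\Lambda_m(Y))$ lies in $\mathcal B$, and on it $\Phi_n\to H_m\circ\Phi_m$ uniformly.

Taking $y=\Phi(P)$ shows that $\mathcal B$ is open and that $\Phi_n\to\Phi$ locally uniformly. For arbitrary $y$ we have $y\in H_m(Y)$ when $m$ is large, so $\Phi$ is onto. Finally, $\Phi$ has Jacobian $1$ and is a locally uniform limit of injective maps, so it is injective. Hence $\Phi:\mathcal B\to S\times\mathbb C$ is a biholomorphism, and $\mathcal B$ is connected.

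Let $L(\zeta,t)=(\zeta+\sigma,\delta^pt)$. Then $\Lambda_{n+p}=\Lambda_n\circ L$, so $\Phi_n\circ F^p=L\circ\Phi_{n+p}$. It follows that $F^p(\mathcal B)=\mathcal B$ and $\Phi\circ F^p=L\circ\Phi$.

On $\mathcal B$ we have $z_n=\varphi_n(\zeta_n)$ with $\zeta_n\to\xi$. By (M2) and (2), locally uniformly on $\mathcal B$,
$$z_n\to\infty,\qquad \frac{z_n}{z_{n-1}}=(1+o(1))\,\frac{\varphi_n(\xi)}{\varphi_{n-1}(\xi)}.$$
The functions $\varphi_n/\varphi_{n-1}$ have uniformly bounded logarithmic derivatives, so they form a normal family. Therefore $\mathcal B$ lies in a Fatou component $\Omega$, and the limit functions on $\mathcal B$ are the stated ones. By the identity theorem, $\Omega$ is escaping.

**Step 4: $\Omega=\mathcal B$.** Fix $P_0\in\mathcal B$. By (2), there are $c,c'>0$ with $e^{cn}\le|z_n(P_0)|\le e^{c'n}$ for large $n$. Let $U$ be any domain with $P_0\in U\Subset\Omega$.

*Upper bound.* The iterates are equicontinuous into $\mathbb P^2$ and tend to infinity locally uniformly. So each $P\in\Omega$ is the centre of a ball on which, for all large $n$,
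$$2\le|y_n|\le\|F^n\|\le2|y_n|,$$
where $y_n$ is a coordinate of $F^n$ of largest modulus at $P$. Apply Harnack's inequality to the positive harmonic function $\log|y_n|$. It shows that the values of $\log\|F^n\|$ on a smaller ball are comparable, uniformly in $n$. Covering the connected set $\overline U$ by finitely many smaller balls gives $\log\|F^n\|=O(n)$ on $U$.

By (1), $|f(z_n)|\le e^{O(n)}$ on $U$. Comparing with (3), we obtain for large $n$ and all $j$
$$z_n(U)\cap\psi_j\big(\Gamma\cap\{\operatorname{Re}\zeta\ge n^{2/3}\}\big)=\varnothing.\tag{7}$$

*Lower bound.* Let $b_n$ be the initial point of one of the omitted curves in (7). Then $|b_n|\le e^{Cn^{2/3}}$, and the same curve contains a point $b_n'$ with $|b_n'|=|z_n(P_0)|$. The functions
$$\frac{z_n-b_n}{b_n'-b_n}$$
omit $0$ and $1$ on $U$, and their moduli at $P_0$ tend to $1$. By Montel's theorem they form a normal family, and by Hurwitz's theorem no limit has a zero. Hence $|z_n|\ge e^{cn/2}$ for large $n$ on each compact subset of $U$. Applying this to a larger domain, we get the same bound on $U$ itself.

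*Trapping.* Write $n=mp+j$ with $0\le j<p$, and let
$$Q_n=\Big\{\operatorname{Re}\zeta>n^{2/3},\ |\operatorname{Im}\zeta|<\tfrac12+\tfrac1{\operatorname{Re}\zeta}\Big\}.$$
The boundary of $\psi_j(Q_n)$ in $\mathbb C$ consists of two curves from (7) and an arc on which $|z|\le e^{Cn^{2/3}}$. For large $n$, the connected set $z_n(U)$ misses this boundary and contains $z_n(P_0)\in\psi_j(Q_n)$. So $z_n(U)\subset\psi_j(Q_n)$.

Thus $\zeta_n=\varphi_n^{-1}(z_n)$ is holomorphic on all of $U$, with $|\operatorname{Im}\zeta_n|<\frac12+n^{-2/3}$. These functions form a normal family and converge to $\xi$ near $P_0$. By Vitali's theorem they converge on $U$ to a nonconstant holomorphic function with values in $\overline S$. By the open mapping theorem, its values lie in $S$.

Consequently, at each $P\in U$ the point $\Phi_n(P)=(\zeta_n,t_n)$ is defined for large $n$, and $\zeta_n$ converges in $S$. The second formula in (5) gives $|t_{n+1}|+1\le(1+o(1))(|t_n|+1)$, so $|t_n|\le e^{o(n)}$. The first formula then gives $\sum|\zeta_{n+1}-\zeta_n|<\infty$. Using the second formula again, we see that $t_n$ converges. So $P\in\mathcal B$. As $U$ was arbitrary, $\Omega=\mathcal B$.

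**Step 5: the period.** Suppose that $F^r(\Omega)=\Omega$ with $0<r<p$. For large $m$, the point $z_{mp+r}(P_0)=z_{mp}(F^r(P_0))$ lies in both $\psi_r(S^+)$ and $\psi_0(S^+)$. This contradicts (M1). ∎

Below we use the standard fact that a holomorphic function $u$ with $\operatorname{Re}u'>0$ on a convex domain is injective.

## 3. Proof of Theorem 3

**Existence.** Let $2\le q\le p$. Put
$$d_j=\min(j,q-1)\quad(1\le j<p),\qquad d_p=-(d_1+\dots+d_{p-1}).$$
These nonzero integers take exactly $q$ distinct values. Choose a positive integer $\sigma$ with $e^{\sigma/p}>|\delta|^p$, and set $\omega=\sigma/p^2+2\pi i/p$. Define
$$u_j(\zeta)=\frac\zeta p+j\omega+(d_1+\dots+d_j)(1+\epsilon\cos2\pi\zeta),\qquad0\le j<p.$$
For small $\epsilon>0$, we have $\operatorname{Re}u_j'\ge1/(2p)$ and $|\operatorname{Im}u_j-2\pi j/p|<\pi/p$ on $S^+$. Hence the $u_j$ form a model of rate $\kappa=1/(2p)$, and Proposition 6 applies.

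Since $p\omega=\sigma/p+2\pi i$, we have
$$\frac{\varphi_n(\zeta)}{\varphi_{n-1}(\zeta)}=\exp\big(\omega+d_j(1+\epsilon\cos2\pi\zeta)\big)\qquad(n\equiv j\bmod p,\ 1\le j\le p).$$
The function $\cos2\pi\zeta$ maps $S$ onto the interior of an ellipse. So there are exactly $q$ limit functions. For small $\epsilon$, their images are small Jordan domains around the $q$ distinct points $e^{\omega+d_j}$, and these domains have disjoint closures.

**Necessity.** Let $\Omega$ have period $p$ and exactly $q$ limit functions, with pairwise disjoint images. If $h$ is a limit function, then $h\circ F^p$ is a limit function with the same image. Hence $h\circ F^p=h$.

By normality, the distance between $F^{n+p}$ and $F^n$ therefore tends to $0$ in a metric for locally uniform convergence on $\Omega$. A relatively compact sequence whose consecutive distances tend to $0$ has a connected set of accumulation points. For each $r$, the set of accumulation points of $(F^{mp+r})_m$ is thus connected and finite, so it is a single point. Hence $q\le p$. ∎

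## 4. Proof of Theorem 1

We start from models of the form $u_j=a\zeta+c_j$ and let their parameters vary slowly.

### 4.1. Slow variation

For $v=(a,c_1,\dots,c_{p-1})\in\mathbb C^*\times\mathbb C^{p-1}$, put $c_0=0$ and $c_p=2\pi i$. Define the open set
$$\mathcal P=\Big\{v:\ \operatorname{Im}\frac{c_{j+1}-c_j}{a}>3\ \text{ for }0\le j<p\Big\}.$$
Summing the inequalities gives $2\pi\operatorname{Re}(1/a)>3p$. So $\operatorname{Re}a>0$ and $|a|<3$ on $\mathcal P$. In the coordinates $(c_{j+1}-c_j)/a$, the set $\mathcal P$ is a product of $p$ half-planes, so it is connected.

**Lemma 7.** *There is a 1-Lipschitz function $\rho:\mathcal P\to(0,1]$, with $\rho(v)\le\operatorname{dist}(v,\partial\mathcal P)$ and $\rho(v)\le\frac12\operatorname{Re}a$, that has the following property. Let $V=(a,c_1,\dots,c_{p-1}):S^+\to\mathcal P$ be holomorphic with $\|V'\|\le\rho(V)$. Let $u$ be a primitive of $a$, and put $u_j=u+c_j$ for $0\le j<p$. Then $|u_j'-a|\le\frac12\operatorname{Re}a$, and (M1) and (M2) hold.*

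*Proof.* Put $l=l(v)=5\|v\|/\operatorname{Re}a$, and define
$$\rho_0(v)=\min\Big(1,\ \operatorname{dist}(v,\partial\mathcal P),\ \frac{\operatorname{Re}a}{2(l+3)e^{l+2}}\Big),\qquad \rho(v)=\inf_{v'\in\mathcal P}\big(\rho_0(v')+\|v-v'\|\big).$$
Since $\rho_0$ is positive and continuous, $\rho$ is positive. It is 1-Lipschitz and at most $\rho_0$.

For $V$ as in the statement, $|u_j'-a|=|c_j'|\le\frac12\operatorname{Re}a$. This gives (M2) and $\operatorname{Re}u_j'>0$. So $u_j$ is injective, and $\operatorname{Re}u_j$ increases along horizontal lines.

Fix $\zeta\in S^+$. For the rest of the proof, $a$, $c_j$ and $l$ denote the values at $v=V(\zeta)$. Since $\|V'\|\le\rho(v)+\|V-v\|$, Gronwall's inequality gives $\|V(\zeta')-v\|\le\rho(v)e^{|\zeta'-\zeta|}$. Hence, for $\zeta'\in S^+$ with $|\operatorname{Re}(\zeta'-\zeta)|\le l$,
$$\big|u_k(\zeta')-u_j(\zeta)-a(\zeta'-\zeta)-(c_k-c_j)\big|\le(l+3)e^{l+2}\rho(v)\le\tfrac12\operatorname{Re}a.\tag{8}$$
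When $\operatorname{Re}(\zeta'-\zeta)=\pm l$, the real part of $u_k(\zeta')-u_j(\zeta)$ is therefore within $\frac92\|v\|$ of $\pm5\|v\|$. By monotonicity, this real part can vanish only if $|\operatorname{Re}(\zeta'-\zeta)|<l$.

Suppose now that $\psi_k(\zeta')=\psi_j(\zeta)$, so that $u_k(\zeta')+2\pi im=u_j(\zeta)$ for some $m\in\mathbb Z$. Then (8) applies. Dividing by $a$ and taking imaginary parts gives
$$\Big|\operatorname{Im}\frac{c_k+2\pi im-c_j}{a}\Big|\le2+\tfrac12<3.$$
By the definition of $\mathcal P$, this forces $k=j$ and $m=0$. Then $\zeta'=\zeta$, because $u_j$ is injective. This proves (M1). ∎

### 4.2. Interpolating chains

A *chain* is a finite or two-sided sequence $\mathbf v=(v_k)$ in $\mathcal P$ whose steps $d_k=v_{k+1}-v_k$ satisfy $\|d_k\|<\rho(v_k)/100$. Zero steps are allowed. Points and chains are called *rational* if all their coordinates lie in $\mathbb Q+i\mathbb Q$.

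Let $\chi(\zeta)=1/(1+e^{-\zeta})$. On $S^+$ we have $\operatorname{Re}e^{-\zeta}>0$, and therefore
$$|\chi|\le e^{\operatorname{Re}\zeta},\qquad|1-\chi|\le e^{-\operatorname{Re}\zeta},\qquad|\chi'|\le e^{-|\operatorname{Re}\zeta|}.$$
To a two-sided chain we associate the holomorphic map on $S^+$ given by
$$V_{\mathbf v}(\zeta)=v_k+\sum_{j\ge k}d_j\,\chi(\zeta-j)-\sum_{j<k}d_j\,\big(1-\chi(\zeta-j)\big).\tag{9}$$
The right side does not depend on $k$.

As $\rho$ is 1-Lipschitz, $\rho(v_j)\le(100/99)^{|j-k|}\rho(v_k)$. So for $|\operatorname{Re}\zeta-k|\le\frac12$,
$$\max\big(\|V_{\mathbf v}(\zeta)-v_k\|,\ \|V_{\mathbf v}'(\zeta)\|\big)\le2\sum_je^{-|j-k|}\|d_j\|\le\frac{\rho(v_k)}{10}.\tag{10}$$
Thus $V_{\mathbf v}$ takes values in $\mathcal P$ and satisfies the hypothesis of Lemma 7.

### 4.3. The universal chain

Fix a rational point $v_*\in\mathcal P$, with first coordinate $a_*$. Since $\mathcal P$ is open and connected, each finite rational chain is a block of a finite rational chain that starts and ends at $v_*$. List these closed chains as $W_1,W_2,\dots$, each appearing infinitely often.

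Let $\mathbf v$ be the two-sided chain that equals $v_*$ except on disjoint intervals $I_1,I_2,\dots$ of positive integers, where it runs through $W_1,W_2,\dots$. Write $a_k$ for the first coordinate of $v_k$. We place the intervals so far out that $\bigcup I_i$ has density zero and
$$\|v_k\|+|\log\operatorname{Re}a_k|=o(k)\qquad(k\to+\infty).$$

Write $V_{\mathbf v}=(a,c_1,\dots,c_{p-1})$, and let $u$ and $u_j$ be as in Lemma 7. We check (M3).

The bounded sequences $|a_k-a_*|$ and $\|d_k\|$ vanish outside $\bigcup I_i$. By the first inequality in (10), the mean of $|a-a_*|$ over $[0,x]$ tends to $0$ as $x\to+\infty$. Hence $u(\zeta)=a_*\zeta+o(\operatorname{Re}\zeta)$. By (10) and Lemma 7, we also have $c_j(\zeta)=o(\operatorname{Re}\zeta)$ and $\log|u_j'(\zeta)|=o(\operatorname{Re}\zeta)$. Therefore
$$\log|\psi_j'(\zeta)|=(\operatorname{Re}a_*+o(1))\operatorname{Re}\zeta.$$
So the $u_j$ form a model of rate $\kappa=\frac12\operatorname{Re}a_*$.

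Choose a positive integer $\sigma$ with $e^{2\kappa\sigma}>|\delta|^p$. If $p=1$, then $\mathcal P$ is the disc $\{|a-\pi/3|<\pi/3\}$, and we take $\sigma$ so large that also $\mathcal R_1\subset\sigma\mathcal P$. Let $F$ and $\Omega$ be given by Proposition 6. Property 1 of Theorem 1 holds, and it remains to find the limit functions.

### 4.4. Every rational chain gives a limit function

Define a linear functional $\mu$ and a function $\tilde\chi$ by
$$\mu(v)=c_1,\quad\tilde\chi=\chi\qquad\text{if }p\ge2;$$
$$\mu(v)=\sigma a,\quad\tilde\chi(\zeta)=\frac1\sigma\int_0^\sigma\chi(\zeta+s)\,ds\qquad\text{if }p=1.$$
In both cases, $|\tilde\chi|\le e^{\sigma+\operatorname{Re}\zeta}$ and $|1-\tilde\chi|\le e^{-\operatorname{Re}\zeta}$ on $S^+$.

For any two-sided chain $\mathbf w=(w_k)$ with steps $d_k$, put
$$g_{\mathbf w}(\zeta)=\mu(w_k)+\sum_{j\ge k}\mu(d_j)\,\tilde\chi(\zeta-j)-\sum_{j<k}\mu(d_j)\,\big(1-\tilde\chi(\zeta-j)\big).\tag{11}$$
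Again this does not depend on $k$. For the universal chain, $g_{\mathbf v}$ equals $u_1-u_0$ if $p\ge2$, and $u(\cdot+\sigma)-u$ if $p=1$. So in both cases
$$\frac{\varphi_{mp+1}(\zeta)}{\varphi_{mp}(\zeta)}=\exp g_{\mathbf v}(\zeta+m\sigma).$$

Let $\mathbf w$ be a rational two-sided chain. For each $M$, the block $w_{-M},\dots,w_M$ occurs in $\mathbf v$, centred at some index $k_M\ge M$. Steps of chains are uniformly bounded, so (11) shows that $g_{\mathbf v}(\cdot+k_M)\to g_{\mathbf w}$ locally uniformly. Along a subsequence, $k_M$ has a fixed residue $s$ modulo $\sigma$. By Proposition 6,
$$\exp g_{\mathbf w}(\xi-s)\ \text{ is a limit function on }\Omega,\text{ with image }\exp g_{\mathbf w}(S).\tag{12}$$

### 4.5. Prescribing the image

**Lemma 8.** *If $G\subset\mathcal R_p$ is a domain, then $\tilde G=\mathcal P\cap\mu^{-1}(G)$ is a domain and $\mu(\tilde G)=G$.*

*Proof.* For $p=1$ this follows from $\mathcal R_1\subset\sigma\mathcal P$. Let $p\ge2$. The fibre $\mathcal P\cap\{c_1=c\}$ is convex in the coordinates $(1/a,c_2/a,\dots,c_{p-1}/a)$. It is nonempty as soon as some $b\in\mathbb C$ satisfies
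$$\operatorname{Im}(cb)>3,\qquad\operatorname{Im}((2\pi i-c)b)>3(p-1).$$
For $c\in\mathcal R$ such a $b$ exists, because $c$ and $2\pi i-c$ are either linearly independent over $\mathbb R$ or both positive multiples of $i$. So $\mu:\tilde G\to G$ is an open surjection with connected fibres. Hence $\tilde G$ is connected. ∎

**Lemma 9.** *For every domain $G\subset\mathcal R_p$ there is a rational two-sided chain $\mathbf w$ with $g_{\mathbf w}(S)=G$.*

*Proof.* Let $r=\operatorname{dist}(\cdot,\partial G)$. Call a pair $(w,w')$ of points of $\tilde G$ *short* if
$$\|w'-w\|<\frac{\rho(w)}{100},\qquad|\mu(w'-w)|<\frac{e^{-\sigma}\,r(\mu(w))}{100}.$$

*Staying in $G$.* Suppose that all consecutive pairs of $\mathbf w$ are short. The function $r$ is 1-Lipschitz, so the computation in (10) gives
$$|g_{\mathbf w}(\zeta)-\mu(w_k)|\le2e^\sigma\sum_je^{-|j-k|}|\mu(d_j)|\le\frac{r(\mu(w_k))}{10}\qquad(|\operatorname{Re}\zeta-k|\le\tfrac12).$$
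Hence $g_{\mathbf w}(S)\subset G$.

*Covering a disc.* On the real axis $\tilde\chi$ is real, with limits $0$ and $1$ at the two ends. So it takes the value $\frac12$ at some real point. Choose a closed disc $\Delta\subset S$ around that point and $\eta>0$ such that $|\tilde\chi-\frac12|\ge2\eta$ on $\partial\Delta$. To a short pair with $b=\mu(w'-w)\ne0$, attach the disc
$$D(w,w')=\{c:\ |c-\mu(w)-b/2|<\eta|b|\}.$$

Suppose that $(w_k,w_{k+1})=(w,w')$, and that the $M$ preceding steps and the $M$ following steps are zero. By (11),
$$g_{\mathbf w}(\zeta+k)=\mu(w)+b\,\tilde\chi(\zeta)+O(e^{-M})\qquad(\zeta\in\Delta),$$
with a constant independent of the chain. For some $M=M(w,w')$, the error is smaller than $\eta|b|$. Then for $c\in D(w,w')$ and $\zeta\in\partial\Delta$,
$$\big|g_{\mathbf w}(\zeta+k)-c-b(\tilde\chi(\zeta)-\tfrac12)\big|<2\eta|b|\le\big|b(\tilde\chi(\zeta)-\tfrac12)\big|.$$
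By Rouché's theorem, $D(w,w')\subset g_{\mathbf w}(S)$.

*Covering $G$.* By Lemma 8, each $c\in G$ is the centre of $D(w,w')$ for some short pair. All the conditions involved are open, so the discs attached to rational short pairs cover $G$.

Enumerate these countably many pairs, and pad each with $M(w,w')$ zero steps on both sides. Join each padded block to the next by finitely many rational short steps, which is possible because $\tilde G$ is open and connected. Extend the resulting sequence to the left by a constant. This gives a rational chain with $g_{\mathbf w}(S)=G$. ∎

Property 2 of Theorem 1 follows from Lemma 9 and (12).

For property 3, apply (12) to constant chains. It shows that $e^{\mu(w)}$ is a limit function for every rational $w\in\mathcal P$. The set of limit functions is closed, and $\mu(\mathcal P)\supset\mathcal R_p$ by Lemma 8. So every constant in $\exp\mathcal R_p$ is a limit function. This proves Theorem 1. ∎

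### 4.6. Proof of Corollary 2

(a) Take $p=1$. On a small disc in $\exp\mathcal R_1$ there is a branch of the logarithm with values in $\mathcal R_1$. By Theorem 1, every subdomain and every point of this disc is a limit set.

(b) Let $D\subset\hat{\mathbb C}$ be a hyperbolic domain with complement $K$. We need a domain $G\subset\mathcal R$ such that $\exp G$ is biholomorphic to $D$.

Suppose first that $K$ has a component $K_0$ with more than one point. The component of $\hat{\mathbb C}\setminus K_0$ containing $D$ is simply connected, and a Riemann map sends it onto the upper half-plane. Let $G$ be the principal logarithm of the image of $D$.

Otherwise $K$ is totally disconnected. After a Möbius transformation, we may assume that $0,1,\infty\in K$. The set $\exp^{-1}(K)$ is closed in $\mathbb C$ and totally disconnected, so it does not separate any plane domain [HW, Chapter IV]. Thus $G=\mathcal R\setminus\exp^{-1}(K)$ is a domain, and $\exp G=D$. ∎

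## 5. Omitted values

**Proof of Theorem 4.** Let $h=\lim F^{n_k}$ be nonconstant on the escaping component $\Omega$.

*The values $0$ and $\infty$.* Suppose that $h(P)\in\{0,\infty\}$. Put $m_k=n_k$ if $h(P)=0$, and $m_k=n_k-1$ if $h(P)=\infty$. Let $x_k=z_{m_k}$. By (1),
$$f(x_k)=y_k+\tilde y_k,\qquad\{y_k,\tilde y_k\}=\{z_{m_k+1},\ \delta z_{m_k-1}\}.$$
We label the two terms so that $x_k/y_k$ converges to a nonconstant map $\alpha$ with $\alpha(P)=0$. In the two cases, $\alpha=h/\delta$ and $\alpha=1/h$ respectively.

By normality, we may assume that $x_k/\tilde y_k$ also converges locally uniformly, to a holomorphic map $\tilde\alpha:\Omega\to\hat{\mathbb C}$. Both pairs $(x_k,y_k)$ and $(x_k,\tilde y_k)$ tend to infinity locally uniformly.

Restrict all functions to a complex line through $P$ on which $\alpha$ is nonconstant near $P$. By Hurwitz's theorem, $x_k$ has zeros $P_k\to P$ on this line. Hence $\tilde\alpha(P)=0$ as well. Choose a small closed disc $\Delta$ around $P$ in the line, on which $\alpha$ and $\tilde\alpha$ are finite and $\alpha$ vanishes only at $P$. Then $y_k\to\infty$ and $\tilde y_k\to\infty$ uniformly on $\Delta$.

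For large $k$, the functions $y_k/\tilde y_k$ are holomorphic on $\Delta$. They converge uniformly on $\partial\Delta$ to $\tilde\alpha/\alpha$, so by the maximum principle they converge uniformly on $\Delta$. Since $y_k(P_k)+\tilde y_k(P_k)=f(0)$, their limit equals $-1$ at $P$. After shrinking $\Delta$, we may therefore assume that $|\tilde y_k|\le2|y_k|$ on $\Delta$ for large $k$.

As $\alpha$ has no zero on $\partial\Delta$, there is a constant $C$ such that, for large $k$,
$$|f(x_k)|\le3|y_k|\le C|x_k|\quad\text{on }\partial\Delta.$$
In particular, $R_k=\min_{\partial\Delta}|x_k|$ tends to $\infty$.

Consider the entire function $g(z)=(f(z)-f(0))/z$. For large $k$ we have $|g\circ x_k|\le C+1$ on $\partial\Delta$, and hence on $\Delta$. Since $x_k$ has a zero in $\Delta$, Rouché's theorem gives $x_k(\Delta)\supset\{|z|<R_k\}$. So $g$ is bounded on $\mathbb C$. By Liouville's theorem $f$ is affine, which is a contradiction.

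*The value $1$.* Let $\delta=1$, and suppose that $h(P)=1$. By Hurwitz's theorem, there are points $P_k\to P$ with $z_{n_k}(P_k)=z_{n_k-1}(P_k)$. For $\delta=1$, the recurrence (1) is symmetric under reversal of the index. Hence
$$z_{n_k+j}(P_k)=z_{n_k-1-j}(P_k)\qquad(0\le j\le n_k).$$
So $F^{2n_k}(P_k)$ is $P_k$ with its two coordinates interchanged. These points are bounded, which contradicts $\|F^n\|\to\infty$ uniformly near $P$. ∎

**Proof of Corollary 5.** By Theorem 4, a rank one limit set is a subdomain of $\mathbb C^*$. It is therefore hyperbolic or equal to $\mathbb C^*$, and it is hyperbolic when $\delta=1$.

Conversely, by Corollary 2(b), every hyperbolic type occurs for every $\delta$. By [BSZ, Theorem 1.2], the map $(e^{-z}+2w,z)$ has an escaping component with a limit set containing $\mathbb C^*$. By Theorem 4, this limit set equals $\mathbb C^*$. ∎
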